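\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Engel extensions and conciseness]{Engel extensions of arbitrary words and conciseness in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually finite groups, concise words, Engel elements, Lie methods, varieties of groups}
\subjclass[2020]{20E26, 20F10, 20F40, 20E10, 20F45}

\begin{abstract}
Acciarri and Shumyatsky showed that $[w^q,{}_n\,y]$ is concise in residually finite groups when $w$ is a multilinear commutator word. We prove that $w^q$ can be replaced by any word $u$ that is concise in residually finite groups. In fact, for $n\geq1$, the word $[u,{}_n\,y]$ is concise in residually finite groups if and only if $u$ is semiconcise in them. The same holds for bounded conciseness, and for a much wider family of outer words than the Engel words.

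This answers a question of Detomi, Morigi and Shumyatsky. We also answer a question of Acciarri and Shumyatsky on varieties of groups satisfying the law $[w^q,{}_n\,y]\equiv1$.
\end{abstract}

\maketitle

\section{Introduction}

For a group-word $u$ and a group $G$, let $G_u$ be the set of $u$-values in $G$ and $u(G)$ the subgroup they generate. One calls $u$ concise in a class $\mathcal X$ if, for $G\in\mathcal X$, finiteness of $G_u$ forces finiteness of $u(G)$. If moreover $|u(G)|$ is bounded in terms of $u$ and $|G_u|$, then $u$ is boundedly concise in $\mathcal X$. Ivanov \cite{ivanov} constructed a word that is not concise in the class of all groups. It is not known whether such a word exists for residually finite groups (see \cite[p.~15]{Segal}).

Commutators are left-normed, and $[x,{}_n\,y]=[x,y,\dots,y]$ with $y$ written $n$ times. A multilinear commutator word is one obtained by nesting commutators of pairwise distinct variables. The basic examples are the lower central words $\gamma_k$ and the derived words $\delta_k$.

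Let $w$ be a multilinear commutator word. Detomi, Morigi and Shumyatsky proved that $[w^q,{}_n\,y]$ is concise in residually finite groups when $q=1$ \cite{DMS1}, and then when $q$ is a prime power \cite{DMS2}. They obtained bounded conciseness for $q=1$ and for $w=\gamma_k$, and in \cite{DMS2} they asked whether it holds for all $w$ and all prime powers $q$. Acciarri and Shumyatsky \cite{AS} then proved that $w^q$ and $[w^q,{}_n\,y]$ are concise in residually finite groups for every $q$. All these proofs depend on special properties of the values of $w$.

We show that the form of the inner word plays no role. Following \cite{DST}, call $u$ semiconcise in $\mathcal X$ if $[u(G),G]$ is finite whenever $G\in\mathcal X$ and $G_u$ is finite. Call $u$ boundedly semiconcise if the order of this subgroup is bounded in terms of $u$ and $|G_u|$. A (boundedly) concise word is clearly (boundedly) semiconcise.

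\begin{theorem}\label{main1}
Let $u$ be an arbitrary word, $y$ a variable not occurring in $u$, and $n\geq1$. The word $[u,{}_n\,y]$ is (boundedly) concise in residually finite groups if and only if $u$ is (boundedly) semiconcise in residually finite groups.

In particular, if $u$ is (boundedly) concise in residually finite groups, then so is $[u,{}_n\,y]$.
\end{theorem}

The outer word can also be varied considerably. Let $F_x$ and $F_y$ be the free groups on $x_1,\dots,x_k$ and on $y_1,\dots,y_r$, and let $u\in F_x$. We say that $v\in F_x*F_y$ is a \emph{right Engel extension} of $u$ if
\begin{enumerate}
\item $v$ belongs to the subgroup $[u(F_x),F_y]$;
\item the law $v\equiv1$ implies the law $[u,{}_n\,y]\equiv1$ for some $n\geq1$.
\end{enumerate}
For example, $[u,f_1,\dots,f_n]$ is a right Engel extension of $u$ whenever each $f_i\in F_y$ has total exponent sum $1$. To check (2), substitute $y$ for all of $y_1,\dots,y_r$. Thus Theorem \ref{main1} is a special case of the next result.

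\begin{theorem}\label{main2}
Let $v$ be a right Engel extension of an arbitrary word $u$. Then $v$ is (boundedly) concise in residually finite groups if and only if $u$ is (boundedly) semiconcise in residually finite groups.
\end{theorem}

The word $w^q$ is concise in residually finite groups by \cite[Theorem 1.1]{AS}, and boundedly so for prime powers $q$ by \cite{FAS}. We therefore obtain the following extension of \cite[Theorem 1.2]{AS}, which answers the question from \cite{DMS2}.

\begin{corollary}
Let $w$ be a multilinear commutator word and $q\geq1$. Let $y_{i_1},\dots,y_{i_n}$ be variables not occurring in $w$, with arbitrary repetitions allowed. Then $[w^q,y_{i_1},\dots,y_{i_n}]$ is concise in residually finite groups. It is boundedly concise in residually finite groups if $q$ is a prime power.
\end{corollary}

Theorem \ref{main2} applies equally to the other known concise words, such as the weakly rational words of \cite{GS}, the words of \cite{FAP} and Olshanskii's word \cite{PS}. It can also be iterated. Its proof rests on a statement in which no word appears. Here $Z_c(G)$ is the $c$th term of the upper central series of $G$.

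\begin{theorem}\label{subset}
Let $G$ be a $d$-generator residually finite group, $X$ a normal subset of $G$, and $n\geq1$. Suppose that there are at most $m$ elements of the form $[x,{}_n\,g]$ with $x\in X$ and $g\in G$. Then, for some $(d,n)$-bounded $c$, the image of $X$ in $G/Z_c(G)$ is finite of $(d,m,n)$-bounded size.
\end{theorem}

Our last result concerns varieties. For $w=\delta_k$ it is \cite[Theorem 1.4]{AS}, and the case of an arbitrary multilinear commutator word was left open there.

\begin{theorem}\label{variety}
Let $j,n,q\geq1$ and let $w$ be a multilinear commutator word. Let $\mathfrak Y(j,w,n,q)$ be the class of groups $G$ such that
\begin{enumerate}
\item $[w^q,{}_n\,y]\equiv1$ is a law of $G$;
\item $w(G)$ is (locally nilpotent)-by-(locally finite);
\item every locally soluble subgroup of $w(G)$ has Fitting height at most $j$.
\end{enumerate}
Then $\mathfrak Y(j,w,n,q)$ is a variety.
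\end{theorem}

We do not settle whether every word is concise in residually finite groups. In particular, we have not been able to prove that conciseness in this class always passes from $u$ to $u^q$, or to the left Engel word $[y,{}_n\,u]$.

Throughout, ``$(a,b,\dots)$-bounded'' means bounded above by a function of $a,b,\dots$ alone. Abelian normal sections are often written additively, as right modules, so that $[a,{}_n\,g]$ becomes $a(g-1)^n$.

\section{Preliminaries}

We shall use without mention that residual finiteness passes to quotients by finite normal subgroups and by terms $Z_c(G)$. Indeed, these subgroups are closed in the profinite topology. The first lemma is standard.

\begin{lemma}\label{schur}
Let $E$ be the subgroup generated by a normal subset of $G$ with at most $m$ elements. Then $|G:C_G(E)|$ divides $m!$ and $|E'|$ is $m$-bounded. If $E$ is abelian, then $\{h\in E\mid h^t=1\}$ is a normal subgroup of $G$ of order at most $t^m$.
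\end{lemma}
\begin{proof}
The group $G$ permutes the given generators, which yields the first claim. The second follows from Schur's theorem. The third holds because $E$ is $m$-generator.
\end{proof}

The next fact is a form of a lemma of Casolo (see \cite[Lemma 2.7]{AS}).

\begin{lemma}\label{casolo}
Let $g$ be an automorphism of an abelian group $A$ with $g^e=1$, and let $n\geq1$. If $tA(g-1)^n=0$, then $te^{n-1}A(g-1)=0$.
\end{lemma}
\begin{proof}
Write $1+g+\dots+g^{e-1}=e+(g-1)f(g)$, where $f$ is an integral polynomial. Multiplying by $g-1$ gives $e(g-1)=-(g-1)^2f(g)$. Hence $e^{n-1}(g-1)$ is a multiple of $(g-1)^n$ in $\mathbb Z[g]$.
\end{proof}

\begin{lemma}\label{poly}
Let $a_0,\dots,a_s$ be elements of an abelian group. Suppose that $f(j)=\sum_{i=0}^s\binom ji a_i$ takes at most $m$ values as $j$ ranges over the non-negative integers. Then $t(f(1)-f(0))=0$ for a positive integer $t$ depending only on $m$ and $s$.
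\end{lemma}
\begin{proof}
Among $0,1,\dots,ms$ there are distinct integers $j_0,\dots,j_s$ at which $f$ takes a common value $a$. The integer matrix with entries $\binom{j_l}{i}$, where $0\leq l,i\leq s$, annihilates the column $(a_0-a,a_1,\dots,a_s)$. Its determinant is a non-zero multiple of a Vandermonde determinant, and it annihilates $a_1=f(1)-f(0)$. Take for $t$ the least common multiple of the finitely many determinants that can arise.
\end{proof}

\begin{lemma}\label{lift}
Let $K$ be a finite normal subgroup of a $d$-generator group $G$, and put $K_c/K=Z_c(G/K)$. Then $|K_c:Z_c(G)|\leq|K|^{d^c}$.
\end{lemma}
\begin{proof}
The case $c=0$ is clear. Let $g_1,\dots,g_d$ generate $G$. If $h\in K_{c+1}$, then $g_i^h\in g_iK_c$ for all $i$. The $d$ cosets $g_i^hZ_c(G)$ determine $h$ modulo $Z_{c+1}(G)$. Hence $|K_{c+1}:Z_{c+1}(G)|\leq|K_c:Z_c(G)|^d$.
\end{proof}

We also need a result of Detomi, Morigi and Shumyatsky.

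\begin{lemma}[{\cite[Lemma 10]{DMS1}}]\label{scale}
Let $\eta$ be a word in $s$ variables and $H=\langle t_1,\dots,t_s\rangle$ a nilpotent group of class at most $c$. Suppose that the set of all conjugates in $H$ of the elements $\eta(t_1^j,\dots,t_s^j)$, $j\in\mathbb Z$, has at most $m$ elements. Then this set generates a subgroup of $(c,m)$-bounded order.
\end{lemma}

\section{On the position of a right Engel element}

An element $a\in G$ is right $n$-Engel if $[a,{}_n\,g]=1$ for all $g\in G$. This section is devoted to the following fact.

\begin{proposition}\label{engel}
There is a number $c=c(d,n)$ such that every right $n$-Engel element of a $d$-generator residually finite group $G$ lies in $Z_c(G)$.
\end{proposition}

Closely related results are due to Shalev \cite{Shalev} and, for normal subgroups consisting of right $n$-Engel elements, to Crosby and Traustason \cite{CT}. Right Engel elements in residually finite groups with a law are treated in \cite{STT}. The methods below are in the same tradition. We give a full proof because we need a uniform bound for a single element.

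Consider the linearized Engel identity
\begin{equation}\tag{$E_s$}
\sum_{\sigma\in S_s}[x,y_{\sigma(1)},\dots,y_{\sigma(s)}]=0.
\end{equation}
Note that $(E_s)$ implies $(E_{s+1})$. We use Zelmanov's theorem \cite{Zel} in the following form.

\begin{theorem}\label{zel}
Let $L$ be a Lie algebra over a prime field, generated by $d$ elements. Suppose that $L$ satisfies $(E_s)$ and that $(\ad\rho)^s=0$ for every commutator $\rho$ in the generators. Then $L$ is nilpotent of $(d,s)$-bounded class.
\end{theorem}

The theorem in \cite{Zel} gives nilpotency over each field, and the uniform bound follows in the usual way. The $d$-generator Lie ring defined by the above relations is graded, with finitely generated components. By the case of the field $\mathbb Q$, one of its components is finite. This bounds the class in all characteristics not dividing the order of that component, and only finitely many characteristics remain.

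For a finite $p$-group $G$, let $L(G)=\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)\gamma_i(G)^p$ be the associated Lie algebra over $\mathbb F_p$. It is generated by its component of degree $1$ and has the same nilpotency class as $G$. Let $\Delta$ be the augmentation ideal of $\mathbb ZG$.

\begin{lemma}\label{module}
Let $G$ be a $d$-generator finite $p$-group and $V$ a cyclic $\mathbb ZG$-module of $p$-power order. Suppose that $V(g-1)^n=0$ for all $g\in G$. Then there is a $(d,n)$-bounded number $c$ such that $V\Delta^c=0$ and the abelian group $V$ is $c$-generator.
\end{lemma}
\begin{proof}
Put $A=\bigoplus_{i\geq0}A_i$, where $A_i=V\Delta^i/(V\Delta^{i+1}+pV\Delta^i)$. For $g\in\gamma_i(G)$ the element $g-1\in\Delta^i$ induces an operator of degree $i$ on $A$, and this makes $A$ an $L(G)$-module. Let $L$ be the image of $L(G)$ in $\operatorname{End}(A)$, and let $R$ be the unital associative algebra generated by $L$. Then $A=A_0R$ and $\dim A_0\leq1$. Also $y^n=0$ for every homogeneous $y\in L$.

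For $g_1,\dots,g_n\in G$, the element
\[
\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\Big(\prod_{i\in I}g_i-1\Big)^n
\]
annihilates $V$. Expand it as a polynomial in $z_i=g_i-1$. Only monomials involving all the $z_i$ survive, and the part of degree $n$ is $\sum_\sigma z_{\sigma(1)}\cdots z_{\sigma(n)}$. Therefore
\begin{equation}\label{sym}
\sum_{\sigma\in S_n}y_{\sigma(1)}\cdots y_{\sigma(n)}=0
\end{equation}
for homogeneous $y_i\in L$, and hence for all $y_i\in L$.

It follows that $L$ satisfies $(E_{2n-1})$. Indeed, the left-hand side of that identity is an integral combination of products $s_Ixs_J$. Here $I,J$ partition $\{1,\dots,2n-1\}$, and $s_I$ is the sum of the products of the $y_i$, $i\in I$, in all possible orders. One of $I,J$ has at least $n$ elements, so the product vanishes by \eqref{sym}. In the same way $(\ad y)^{2n-1}=0$ for homogeneous $y$.

By Theorem \ref{zel}, the algebra $L$ has $(d,n)$-bounded class, and hence $(d,n)$-bounded dimension $t$. Choose a homogeneous basis $y_1,\dots,y_t$. Then $R$ is spanned by the products $y_1^{e_1}\cdots y_t^{e_t}$ with $e_i<n$, so $\dim A\leq n^t$. Put $c=n^t$. The group $V$ is generated by representatives of a homogeneous basis of $A$, so it is $c$-generator. Finally, $A_i=0$ for some $i\leq c$. Since $p$ and $\Delta$ act nilpotently on $V$, this gives $V\Delta^i=0$.
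\end{proof}

\begin{lemma}\label{class}
A finite $p$-group $M$ generated by $d$ right $n$-Engel elements has $(d,n)$-bounded nilpotency class.
\end{lemma}
\begin{proof}
Let $L=L(M)$, and let $a\in L$ be the degree $1$ image of one of the given generators. Clearly $[a,{}_n\,y]=0$ for all homogeneous $y\in L$. We claim that $(E_n)$ holds for $x=a$ and arbitrary $y_i\in L$.

In the free group on $x,y_1,\dots,y_n$, let $\pi_i$ be the endomorphism deleting $y_i$. Put $f_0=[x,{}_n\,y_1\cdots y_n]$ and $f_i=f_{i-1}\,\pi_i(f_{i-1})^{-1}$. The word $f_n$ vanishes whenever $x$ is specialized to a right $n$-Engel element. It becomes trivial on deleting any one variable, and modulo $\gamma_{n+2}$ it equals $\prod_\sigma[x,y_{\sigma(1)},\dots,y_{\sigma(n)}]$. So, modulo any term of the lower central series, it differs from this product by basic commutators of weight at least $n+2$ involving every variable. This proves the claim for homogeneous $y_i$, and hence for all $y_i$.

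The elements $x\in L$ satisfying $(E_n)$ for all $y_1,\dots,y_n$ form a subspace invariant under derivations. This subspace is therefore an ideal, and it contains the generators. Thus $L$ satisfies $(E_n)$.

If $p>n$, then $n!\,(\ad y)^n=0$ gives $(\ad y)^n=0$ for all $y\in L$. If $p\leq n$, choose a power $s$ of $p$ with $n\leq s\leq n^2$. For homogeneous $y$ the map $(\ad y)^s$ is a derivation killing the generators, so it is zero. In both cases Theorem \ref{zel} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{engel}]
Let $a$ be right $n$-Engel in $G$. A commutator $[a,g_1,\dots,g_c]$ is trivial as soon as it is trivial in all finite quotients, so we may assume that $G$ is finite.

Suppose first that $G$ is a $p$-group, and let $M$ be the normal closure of $a$. All conjugates of $a$ are right $n$-Engel, so Lemma \ref{module} applies to $V=M/M'$. Let $c_1$ be the number it provides. By the Burnside basis theorem, $M$ is generated by $c_1$ conjugates of $a$. Lemma \ref{class} then bounds the class of $M$. The module $\gamma_i(M)/\gamma_{i+1}(M)$ is an image of the $i$th tensor power of $V$, so it is annihilated by $\Delta^{ic_1}$. Hence $M\leq Z_c(G)$ for a $(d,n)$-bounded $c$. The bound does not depend on $p$, so the result holds for all finite nilpotent groups.

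In general, $a$ lies in the hypercentre $H$ of $G$ by Baer's theorem \cite[12.3.7]{Rob}. The last term $N$ of the lower central series of $G$ centralizes $H$. Let $K$ be a minimal subgroup with $G=KN$. Then $K\cap N\leq\Phi(K)$, so $K$ is nilpotent and $d$-generator. The subgroup $K_1=\langle K,a\rangle\leq KH$ is nilpotent and $(d+1)$-generator. Thus $a\in Z_c(K_1)$ for a $(d,n)$-bounded $c$. Since $G$ and $K$ induce the same automorphisms on $H$, we get $a\in Z_c(G)$.
\end{proof}

\section{Bounding the size of a normal subset}

We now pass from trivial Engel commutators to finitely many. There are two main points. The derived subgroup of $\langle X\rangle$ turns out to be essentially hypercentral, which makes the problem linear. After that, the operator $(g-1)^n$ essentially depends only on a coset of a subgroup of bounded index.

\begin{proof}[Proof of Theorem \ref{subset}]
Finitely many elements that are distinct modulo $Z_c(G)$ remain distinct modulo $Z_c(Q)$ in some finite quotient $Q$ of $G$. So we may assume that $G$ is finite. The hypotheses pass to quotients. We are free to factor out, a fixed number of times,
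\begin{itemize}
\item a normal subgroup of $(d,m,n)$-bounded order, by Lemma \ref{lift};
\item a normal subgroup contained in $Z_i(G)$ with $i$ $(d,n)$-bounded.
\end{itemize}

Let $S=\{[x,{}_n\,g]\mid x\in X,\ g\in G\}$, $E=\langle S\rangle$ and $M=\langle X\rangle$. Then $E\leq M$, and both subgroups are normal. By Lemma \ref{schur} we may assume that $E$ is abelian. The same lemma allows us to factor out all elements of $E$ of order dividing any given bounded number.

For $x\in X$ and $h\in E$ we have $[x,xh]=[h,x]^{-1}$, and $xh$ acts on $E$ as $x$ does. Hence
\[
[x,{}_n\,xh]=[h,{}_n\,x]^{-1}.
\]
So the subgroup $E(x-1)^n$ is contained in $S$, and its exponent divides $m!$. By Lemmas \ref{schur} and \ref{casolo}, the exponent of $[E,x]$ divides $(m!)^n$. We may therefore assume that $[E,M]=1$.

Let $c=c(d,n)$ be as in Proposition \ref{engel}, and put $M_0=M$ and $M_{i+1}=[M_i,G]$. The elements of $X$ are right $n$-Engel modulo $E$, so $M_c\leq E$. The three subgroups lemma gives $[M_i,M_j,G]\leq[M_{i+1},M_j][M_i,M_{j+1}]$, whence
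\[
[M',{}_{2c-1}\,G]\leq\prod_{i+j=2c-1}[M_i,M_j]\leq[E,M]=1.
\]
Thus $M'\leq Z_{2c-1}(G)$, and we may assume that $M$ is abelian.

Let $C=C_G(E)$. If $h\in C$, then $M(h-1)^{c+1}=0$, so $h^j$ acts on $M$ as $\sum_{i\leq c}\binom ji(h-1)^i$. Fix $x\in X$, $g\in G$ and $h\in C$, and set
\[
f(j)=x(gh^j-1)^n\in S.
\]
A product of $n$ binomial coefficients $\binom ji$ with $i\leq c$ is an integral combination of the $\binom ji$ with $i\leq cn$. So Lemma \ref{poly} applies to $f$. It shows that the element $x(gh-1)^n-x(g-1)^n$ of $E$ has order dividing a bounded number that is independent of $x,g,h$.

After one more factorization, the endomorphism $(g-1)^n$ of $M=\langle X\rangle$ depends only on the coset of $g$ modulo the image of $C$. Choose representatives $g_1,\dots,g_e$ of these cosets, so that $e\leq m!$. Consider the homomorphism
\[
M\longrightarrow E\times\dots\times E,\qquad b\longmapsto\big(b(g_1-1)^n,\dots,b(g_e-1)^n\big).
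\]
Its kernel consists of right $n$-Engel elements of $G$, so it lies in $Z_c(G)$ by Proposition \ref{engel}. The image of $X$ lies in $S\times\dots\times S$. Hence $X$ has at most $m^e$ elements modulo $Z_c(G)$, and the proof is complete.
\end{proof}

\section{A result on varieties}

We write $h(G)\leq j$, and say that $G$ has Fitting height at most $j$, if $G$ has a normal series of length at most $j$ with locally nilpotent factors. Let $w$ be a multilinear commutator word in $k$ variables. We need the following facts, all recorded or proved in \cite{AS}.

\begin{enumerate}
\item[(a)] Every $\delta_k$-value is a $w$-value. If all $w$-values in a soluble group $G$ have finite order, then $w(G)$ is locally finite \cite[Lemmas 2.2 and 2.3]{AS}.
\item[(b)] Let $G$ be (locally nilpotent)-by-(locally finite). If all finitely generated soluble subgroups of $G$ have Fitting height at most $j$, then so do all locally soluble subgroups of $G$ and of its quotients \cite[Lemma 3.3 and Proposition 3.4]{AS}.
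\item[(c)] If $G$ has a finite normal series with locally soluble or locally finite factors, then its right $n$-Engel elements generate a locally nilpotent subgroup \cite[Lemma 2.4 and Proposition 5.5]{AS}.
\item[(d)] The class $\mathfrak Y(j,\delta_k,n,q)$ is a variety \cite[Theorem 1.4]{AS}.
\end{enumerate}

We also use Baer's theorem that $\gamma_{c+1}(G)$ is finite whenever $G/Z_c(G)$ is finite \cite[14.5.1]{Rob}.

\begin{proof}[Proof of Theorem \ref{variety}]
The class is closed under subgroups, and by (b) it is closed under quotients. Let $D$ be a Cartesian product of groups $G_\lambda$ in the class. Condition (1) holds in $D$. By (a) and (d), the subgroup $D^{(k)}$ is (locally nilpotent)-by-(locally finite). So $R=w^q(D)$ is locally nilpotent by (c).

To obtain (2), we show that $w(\bar D)$ is locally finite, where $\bar D=D/R$. Let $K$ be generated by finitely many $\delta_k$-values $b_1,\dots,b_s$ of $\bar D$. Then $K$ has a torsion-free nilpotent normal subgroup $T$ of finite index. For $t\in T$, each commutator $[t,b_{i_1},\dots,b_{i_k}]$ is a $\delta_k$-value. It has order dividing $q$ and lies in $T$, so it is trivial. Hence $T\leq Z_k(K)$ and $\gamma_{k+1}(K)$ is finite. Since $K$ is generated by finitely many elements of finite order, $K$ is finite. Thus $\bar D^{(k)}$ is locally finite. Applying (a) to $\bar D/\bar D^{(k)}$, we see that $w(\bar D)$ is locally finite too.

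By (b), it remains to prove that $h(H)\leq j$ for every finitely generated soluble subgroup $H\leq w(D)$. The subgroup $H\cap R$ has finite index in $H$, so it is finitely generated. It therefore lies in a subgroup generated by finitely many $w^q$-values $a_1,\dots,a_t$. The group $H_1=\langle H,a_1,\dots,a_t\rangle\leq w(D)$ is finitely generated and virtually nilpotent, hence residually finite. By Proposition \ref{engel}, all the $a_i$ lie in $Z_c(H_1)$ for some $c$. So $H/Z_c(H)$ is finite, and the lower central series of $H$ stabilizes at a finite subgroup $N$.

Let $H_\lambda$ and $N_\lambda$ be the projections of $H$ and $N$ to $G_\lambda$. Then $h(H_\lambda)\leq j$, and $N_\lambda$ is the last term of the lower central series of the finitely generated group $H_\lambda$. Hence $h(N_\lambda)\leq j-1$. The finite group $N$ embeds in the product of finitely many $N_\lambda$, so $h(N)\leq j-1$. As $H/N$ is nilpotent, $h(H)\leq j$.
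\end{proof}

\section{Conciseness of right Engel extensions}

Throughout this section $v$ is a right Engel extension of $u=u(x_1,\dots,x_k)$. We fix $n\geq1$ such that $v\equiv1$ implies $[u,{}_n\,y]\equiv1$.

\subsection{Generalities}
In a free group, $[u,{}_n\,y]$ is a product of $v$-values and their inverses. Likewise, $v$ is a product of $u$-values and their inverses. Let $l$ bound the lengths of these two products. Then in every group $G$
\begin{equation}\label{count}
|G_{[u,{}_n\,y]}|\leq(2|G_v|)^l\qquad\text{and}\qquad|G_v|\leq(2|G_u|)^l.
\end{equation}

Suppose that $|G_v|\leq m$. Choose one tuple representing each $v$-value. The entries of these tuples generate a subgroup with the same $v$-values as $G$. So, when estimating $|v(G)|$, we may assume that $G$ has an $(m,v)$-bounded number of generators.

\subsection{Central values}
The next proposition needs no assumption on $u$.

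\begin{proposition}\label{central}
Let $G$ be a residually finite group in which $v$ takes at most $m$ values, all of them central. Then $v(G)$ is finite of $(m,v)$-bounded order.
\end{proposition}
\begin{proof}
We may assume that $G$ has a bounded number of generators. The $[u,{}_n\,y]$-values lie in $v(G)$, so they are central. Hence every $u$-value is right $(n+1)$-Engel. By Proposition \ref{engel}, the subgroup $M=u(G)$ lies in $Z_c(G)$ for an $(m,v)$-bounded $c$.

Now $\gamma_c(G)$ centralizes $M$, so we can form the semidirect product $\Gamma=M\rtimes\bar G$, where $\bar G=G/\gamma_c(G)$. Since $M\leq Z_c(\Gamma)$, the group $\Gamma$ is nilpotent of class at most $2c$.

Write $v=\prod_i[a_i,b_i]^{\epsilon_i}$ with $a_i\in u(F_x)$, $b_i\in F_y$ and $\epsilon_i=\pm1$. Fix $h_1,\dots,h_k,g_1,\dots,g_r\in G$. Put $\alpha_i=a_i(h_1,\dots,h_k)\in M$, and for $j\in\mathbb Z$ put
\[
z_j=v(h_1,\dots,h_k,g_1^j,\dots,g_r^j)\in M.
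\]
This element depends on $g_1,\dots,g_r$ only through their action on $M$. It can therefore be computed in $\Gamma$:
\[
z_j=\prod_i\Big(b_i\big((\bar g_1^{\,\alpha_i})^j,\dots,(\bar g_r^{\,\alpha_i})^j\big)^{-1}\,b_i\big(\bar g_1^{\,j},\dots,\bar g_r^{\,j}\big)\Big)^{\epsilon_i}.
\]
Thus $z_j=\eta(t_1^j,\dots,t_s^j)$, where the word $\eta$ and the elements $t_1,\dots,t_s\in\Gamma$ do not depend on $j$. The $z_j$ take at most $m$ values. They are central in $G$, and hence in $\Gamma$. By Lemma \ref{scale}, the order of $z_1$ is $(m,v)$-bounded.

Since $z_1$ is an arbitrary $v$-value, $v(G)$ is an abelian group generated by at most $m$ elements of bounded order.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $u$ is semiconcise in residually finite groups. Let $G$ be residually finite with $|G_v|\leq m$, and put $V=v(G)$. We may assume that $G$ has an $(m,v)$-bounded number of generators and, by Lemma \ref{schur}, that $V$ is abelian.

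In view of \eqref{count}, Theorem \ref{subset} applies to $X=G_u$. It yields an $(m,v)$-bounded $c\geq1$ such that $u$ takes only $(m,v)$-boundedly many values in $\bar G=G/Z_c(G)$. The group $\bar G$ is residually finite, so $[u(\bar G),\bar G]$ has finite order, say $t$. If $u$ is boundedly semiconcise, then $t$ is $(m,v)$-bounded.

Since $V\leq[u(G),G]$, we have $V^t\leq Z_c(G)$. In additive notation this gives $tV(g-1)^c=0$ for all $g\in G$. By Lemmas \ref{schur} and \ref{casolo}, the subgroup $[V,G]$ has exponent dividing $t(m!)^{c-1}$, and so it is finite of $(m,t,v)$-bounded order. The quotient $G/[V,G]$ is residually finite and its $v$-values are central. Proposition \ref{central} now shows that $V$ is finite of $(m,t,v)$-bounded order. This proves the sufficiency, in both the plain and the bounded form.

Conversely, suppose that $v$ is concise in residually finite groups. Let $G$ be residually finite with $|G_u|\leq m$, and put $U=u(G)$. By \eqref{count} and Lemma \ref{schur}, the normal subgroup $K=U'v(G)\leq U$ is finite. Its order is $(m,v)$-bounded if $v$ is boundedly concise.

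Every $u$-value is right $n$-Engel modulo $K$. So $(g-1)^n$ annihilates the abelian group $U/K$ for all $g\in G$. By Lemmas \ref{schur} and \ref{casolo}, the group $[U,G]K/K$ has exponent dividing $(m!)^{n-1}$, and hence $(m,n)$-bounded order. Therefore $[U,G]$ is finite, and its order is $(m,v)$-bounded if $v$ is boundedly concise.
\end{proof}

\end{document}
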